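\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathds{1}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\PSM}{\mathrm{PSM}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Lower Bounds for Private Simultaneous Messages via Colliding Executions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parskip 3pt
\maketitle

\begin{abstract}
In a private simultaneous messages protocol, two parties with $k$-bit inputs and shared randomness each send one message to a referee, who must learn the value of a Boolean function and nothing else. The best known lower bound on the communication is $3k-O(\log k)$ bits. Its leading constant dates from 1994, and for polynomial-time computable functions it is known only under a complexity-theoretic assumption. We show that almost every function requires $4k-2\log k-O(1)$ bits, even with constant privacy error. The proof compresses the truth table of the function using the collisions among exponentially many independent executions of the protocol. We also settle the explicit lower bound problem for this model, by showing unconditionally that a gated inner product has complexity $3k\pm O(1)$. As further examples, we give an explicit function for which one of the messages must have $2k-O(\log k)$ bits, a bound of $(m+2)k-O(\log mk)$ bits for every pair of parties in an $m$-party protocol, and a bound of $2k-O(\log k)$ bits for conditional disclosure of secrets.
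\end{abstract}

\section{Introduction}\label{sec:intro}

The private simultaneous messages (PSM) model of Feige, Kilian and Naor~\cite{fkn94,ik97} is perhaps the simplest setting in which the communication cost of privacy can be measured. Two parties hold inputs $x,y\in\{0,1\}^k$ and share a random string. Each sends a single message to a referee who does not see that string. The pair of messages, called the \emph{transcript}, has to reveal a given Boolean function $f(x,y)$ and nothing more. Without the last requirement, $2k$ bits suffice for every $f$. With it, the best general protocol is the recent one of Ball, Podolskii and Prior~\cite{bpp26}, which sends $2^{O(\log^2k)}$ bits and improves on the $O(2^{k/2})$ bits of~\cite{bikk14}.

Lower bounds have moved much less. A bound of $3k-O(1)$ for a random function was claimed in~\cite{fkn94}. Applebaum, Holenstein, Mishra and Shayevitz~\cite{ahms20} found a gap in that argument and repaired it, obtaining $3k-O(\log k)$. This is still the best known bound, see~\cite[Section 1.3]{bpp26}. They also proved it for a function with polynomial-size circuits, which can be made computable in polynomial time under a complexity-theoretic assumption. This partially resolved a problem of Data, Prabhakaran and Prabhakaran~\cite{dpp16} on lower bounds for explicit Boolean functions. Exact answers are known for some concrete functions~\cite{sn23}, but as far as we know, no unconditional bound of the form $(2+\Omega(1))k$ was available for a polynomial-time computable Boolean function. Two questions thus remained: whether any function needs more than $(3+o(1))k$ bits, and whether some explicit function provably needs a constant factor more than its input length. We answer both in the affirmative.

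Throughout the paper, logarithms are to base $2$, $N=2^k$, and the referee never errs. A protocol is \emph{$\epsilon$-private} if the law of its transcript is within total variation distance $\epsilon$ of a law that depends only on $f(x,y)$. We write $\PSM_\epsilon(f)$ for the least communication of such a protocol. The formal definitions appear in Section~\ref{sec:actions}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0\le\epsilon<\tfrac12$ and $\eta=1-2\epsilon$, and suppose that $2^k\geq 6400k/\eta^2$. Then all but a fraction $2^{-N/2}$ of the functions $f:\{0,1\}^k\times\{0,1\}^k\to\{0,1\}$ satisfy
\begin{align}\label{eq:main}
\PSM_\epsilon(f)\geq 4k-2\log(k/\eta)-26 .
\end{align}
\end{theorem}

The exponent $4$ can be explained by a short calculation. View $f$ as an $N\times N$ matrix, and suppose that the protocol has $L$ possible transcripts. Fixing the randomness gives each party a table of $N$ messages. These two tables take only $O(Nk)$ bits to write down, yet they assign a transcript to each of the $N^2$ entries. The arguments of~\cite{fkn94,ahms20} compare two independent executions. By privacy, at least about $N^4/L$ pairs of entries receive the same transcript. By correctness, these pairs describe two identical submatrices of $f$. In a random matrix, apart from trivial coincidences, such submatrices have $O(kN)$ entries. This gives $L\gtrsim N^3/k$.

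We use $t$ executions instead of two. Their description grows linearly with $t$, whereas the number of collisions grows quadratically. Suppose we are given the top half of the matrix and the tables of $t$ executions. Then we know about $tN^2$ transcripts on which the referee outputs $1$. Another $t$ executions give each $1$-entry of the bottom half $t$ chances to hit one of these transcripts, and a hit is likely once $t^2N^2\gtrsim L$. Every hit proves that the entry equals $1$. The tables would then determine a constant fraction of a random matrix, which is impossible if they take much fewer than $N^2$ bits. We can therefore afford $t\approx N/k$, and we conclude that $L\gtrsim N^4/k^2$.

Collisions between repeated executions were used by Gay, Kerenidis and Wee~\cite{gkw15} to obtain lower bounds for the related problem of conditional disclosure of secrets. Counting the descriptions of a protocol is the method of Holmgren and Wu~\cite{hw26} for many parties with one-bit inputs. The new point here is that the referee's decision rule, which is too large to describe, can be replaced by a part of $f$ itself.

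Theorem~\ref{thm:main} does not name a hard function. For an explicit one we return to two executions, but unlike~\cite{fkn94,ahms20} we examine them on two \emph{different} parts of the matrix. One part is a large all-zero rectangle, and the other contains no large all-zero rectangle. For $\sigma,\tau\in\F_2$ and $x,y\in\F_2^{k-1}$, define the \emph{gated inner product}
\begin{align}\label{eq:gip}
f_k\big((\sigma,x),(\tau,y)\big)=(\sigma+\tau)\ip{x}{y},
\end{align}
where all operations are over $\F_2$.

\begin{theorem}\label{thm:explicit}
For every $k\geq2$ and $0\le\epsilon<\tfrac12$,
\begin{align}
3k-4+2\log(1-2\epsilon)<\PSM_\epsilon(f_k)\leq 3k+1 .
\end{align}
\end{theorem}

Thus the bound $3k-O(1)$ claimed in~\cite{fkn94} is the exact complexity of a polynomial of degree three. We note that our results are still linear in $k$. Whether some function requires superlinear communication remains open.

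Section~\ref{sec:actions} contains the definitions and three lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:many}, and the bound for explicit functions is developed in Section~\ref{sec:two}. In Section~\ref{sec:examples} we prove Theorem~\ref{thm:explicit}, and then apply the two bounds to a function built from a two-source extractor, to protocols with many parties, and to conditional disclosure of secrets.

\section{Actions and Collisions}\label{sec:actions}

We first describe a protocol as a random tuple of tables, and then collect the probabilistic tools used in the rest of the paper.

\subsection{Protocols via Actions}

Consider $m\geq2$ parties with inputs in $\{0,1\}^k$ and finite message alphabets $\m{W}_1,\ldots,\m{W}_m$. Using the term of~\cite{hos16} for a deterministic realization of a channel, we call a tuple $a=(a_1,\ldots,a_m)$ of maps $a_i:\{0,1\}^k\to\m{W}_i$ an \emph{action}. It sends an input $e=(x_1,\ldots,x_m)$ to the transcript $a(e)=(a_1(x_1),\ldots,a_m(x_m))$.

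A \emph{protocol} for a Boolean function $f$ consists of a random action $A$, which includes all shared and private randomness, and a decoder $g$, such that
\begin{align}\label{eq:correct}
g(a(e))=f(e)
\end{align}
for every input $e$ and every $a$ in the support of $A$. Let $P_e$ denote the law of $A(e)$. The protocol is $\epsilon$-private if there are distributions $S_0,S_1$ such that $P_e$ is within total variation distance $\epsilon$ of $S_{f(e)}$ for every $e$. It is \emph{perfect} if $\epsilon=0$. The $i$th message has length $c_i=\log|\m{W}_i|$, and the communication is $\sum_ic_i$.

It is convenient to express privacy through the \emph{overlap}
\begin{align*}
\ov(P,Q)\triangleq\sum_w\min\{P(w),Q(w)\},
\end{align*}
which equals one minus the total variation distance. In an $\epsilon$-private protocol, $\ov(P_e,P_{e'})\geq1-2\epsilon$ whenever $f(e)=f(e')$. The overlap is concave in each argument, so the same bound holds if $P_{e'}$ is replaced by an average of such laws.

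We will also use a direct consequence of~\eqref{eq:correct} for two parties. If $a_1(x)=a_1(x')$ for some action in the support, then rows $x$ and $x'$ of $f$ are equal. Hence $a_1$ is injective on any set of pairwise distinct rows, and likewise $a_2$ is injective on any set of pairwise distinct columns.

\subsection{Three Lemmas}

\begin{lemma}\label{lem:cs}
Let $P,Q$ be distributions, and let $\omega$ be a positive function on a finite set $\m{T}$ that contains the support of $Q$. Then
\begin{align}
\sum_{w\in\m{T}}\omega(w)P(w)Q(w)\geq\frac{\ov(P,Q)^2}{\sum_{w\in\m{T}}1/\omega(w)} .
\end{align}
\end{lemma}

\begin{proof}
We have $\ov(P,Q)\leq\sum_{w\in\m{T}}\sqrt{\omega(w)P(w)Q(w)}\cdot\omega(w)^{-1/2}$. Apply the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is a birthday bound between random points and random sets. The elements of each set may be arbitrarily dependent.

\begin{lemma}\label{lem:birthday}
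Let $P,Q$ be distributions on a set $\m{W}$ of size $L$, with $\ov(P,Q)\geq\eta>0$. Let $\m{S}$ be a random subset of $\m{W}$ with exactly $s$ elements, such that $\Pr(w\in\m{S})=sQ(w)$ for all $w$. Let $W_1,\ldots,W_t$ have law $P$, let $\m{S}_1,\ldots,\m{S}_{t'}$ have the law of $\m{S}$, and let all of these be independent. If
\begin{align}\label{eq:birthcond}
\min\{t,t'\}\geq\frac{9}{\eta^2}\qquad\text{and}\qquad tt's\geq\frac{9L}{\eta^2},
\end{align}
then with probability at least $\tfrac12$ there are $i,j$ such that $W_i\in\m{S}_j$.
\end{lemma}

\begin{proof}
We apply the second moment method, with weights that suppress the likely elements. Set
\begin{align*}
\omega(w)=\frac{1}{1+LP(w)+LQ(w)},\qquad H_{ij}=\omega(W_i)\,\I(W_i\in\m{S}_j),\qquad H=\sum_{i,j}H_{ij}.
\end{align*}
Let $\mu=\E H_{ij}$ and $\rho=s/L$. Since $\sum_w1/\omega(w)=3L$, Lemma~\ref{lem:cs} gives
\begin{align}\label{eq:mu}
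\mu=s\sum_w\omega(w)P(w)Q(w)\geq\frac{\rho\eta^2}{3}.
\end{align}
Both $\omega P$ and $\omega Q$ are at most $1/L$, and so
\begin{align*}
\E(H_{ij}\mid W_i)=s\,\omega(W_i)Q(W_i)\leq\rho,\qquad
\E(H_{ij}\mid\m{S}_j)=\sum_{w\in\m{S}_j}\omega(w)P(w)\leq\rho .
\end{align*}
Now consider $\E(H_{ij}H_{i'j'})$. It equals $\mu^2$ if $i\neq i'$ and $j\neq j'$. If exactly one of the two indices is shared, the two factors are independent given the shared variable, and the expectation is at most $\rho\mu$. If both are shared it is at most $\mu$, since $H_{ij}\leq1$. Summing, and using $\E H=tt'\mu$,
\begin{align*}
\frac{\E H^2}{(\E H)^2}
&\leq1+\frac{\rho}{t\mu}+\frac{\rho}{t'\mu}+\frac{1}{tt'\mu}\\
&\stackrel{(a)}{\leq}1+\frac{3}{t\eta^2}+\frac{3}{t'\eta^2}+\frac{3L}{tt's\eta^2}
\stackrel{(b)}{\leq}2,
\end{align*}
where $(a)$ follows from~\eqref{eq:mu} and $(b)$ from~\eqref{eq:birthcond}. Hence $\Pr(H>0)\geq(\E H)^2/\E H^2\geq\tfrac12$.
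\end{proof}

The last lemma says that a short description cannot certify many values of a random function. It is a counting form of the familiar lower bound on mutual information in terms of the support of a joint distribution, see e.g.~\cite{hos16}.

\begin{lemma}\label{lem:count}
Let $\Omega=\Omega_0\cup\Omega_1$ be a partition of a finite set, and fix $z\in\{0,1\}$. Let $\Phi$ assign a subset of $\Omega_1$ to every pair $(d,\varphi)$ with $d\in\{0,1\}^\ell$ and $\varphi:\Omega_0\to\{0,1\}$. Say that $f:\Omega\to\{0,1\}$ is $r$-certified if, for some $d$, the set $\Phi(d,f|_{\Omega_0})$ has at least $r$ elements and $f$ equals $z$ on all of them. Then the fraction of $r$-certified functions is at most $2^{\ell-r}$.
\end{lemma}

\begin{proof}
Draw $f$ uniformly and condition on $f|_{\Omega_0}$. For each $d$, the set $\Phi(d,f|_{\Omega_0})$ is now fixed, and the values of $f$ on it are independent uniform bits. Take a union bound over $d$.
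\end{proof}

\section{A Bound via Many Executions}\label{sec:many}

In this section we prove a bound for a family of matrices that share one decoder. Theorem~\ref{thm:main} is the case of a single matrix. The general case costs no extra work, and is needed in Section~\ref{sec:multi}.

Fix $m\geq2$, and let
\begin{align*}
U=\{0,1\}^{(m-2)k},\qquad M=|U|,\qquad \lambda=(m+2)k,
\end{align*}
so that $2^\lambda=MN^4$. Consider functions $f$ on $\Omega=\{0,1\}^k\times\{0,1\}^k\times U$. For $u\in U$, the matrix $f(\cdot,\cdot,u)$ is called \emph{slice} $u$. The \emph{top half} $\Omega_0$ consists of the entries $(x,y,u)$ in which $x$ begins with $0$, and the remaining entries form the \emph{bottom half} $\Omega_1$. We call $f$ \emph{regular} if every slice has pairwise distinct rows, pairwise distinct columns, and at least $N^2/8$ ones in each of its two halves.

An \emph{$\eta$-representation} of $f$ consists of finite sets $\m{W}_1,\m{W}_2$, a set $\m{G}\subseteq\m{W}_1\times\m{W}_2$, and a random two-party action $A^u$ with these alphabets for each $u\in U$, with the following two properties.
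\begin{itemize}
\item[(i)] For every entry $(x,y,u)$ and every $a$ in the support of $A^u$, we have $a(x,y)\in\m{G}$ if and only if $f(x,y,u)=1$.
\item[(ii)] Let $P_e$ be the law of $A^u(x,y)$ for $e=(x,y,u)$. Then $\ov(P_e,P_{e'})\geq\eta$ whenever $f(e)=f(e')=1$, also when $e$ and $e'$ lie in different slices.
\end{itemize}
The \emph{size} of the representation is $L=|\m{W}_1||\m{W}_2|$.

\begin{proposition}\label{prop:family}
Let $0<\eta\leq1$ and $N\geq1600\lambda/\eta^2$. All but a fraction $2^{\lambda-N}$ of the functions $f:\Omega\to\{0,1\}$ are regular and have no $\eta$-representation of size
\begin{align}\label{eq:small}
L\leq\frac{\eta^2MN^4}{2^{22}\lambda^2}.
\end{align}
\end{proposition}

\begin{proof}
For a uniform $f$, a given slice has two equal rows or two equal columns with probability at most $N(N-1)2^{-N}$. By Hoeffding's inequality, one of its halves has fewer than $N^2/8$ ones with probability at most $2e^{-N^2/16}\leq2^{-N}$. The fraction of functions that are not regular is therefore at most $MN^22^{-N}$.

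To count the regular functions with a small representation, we define a map $\Phi$ to which Lemma~\ref{lem:count} applies. Set
\begin{align*}
s=\frac{N^2}{8},\qquad t=\left\lfloor\frac{N}{160\lambda}\right\rfloor .
\end{align*}
The quantity inside the floor is at least $10/\eta^2\geq10$, so rounding loses at most a tenth of it. Hence
\begin{align}\label{eq:t}
t\geq\frac{9}{\eta^2}\qquad\text{and}\qquad t\geq\frac{N}{178\lambda}.
\end{align}
A \emph{description} $d$ lists $tM$ \emph{reference actions}, each with a label in $U$, followed by $t$ \emph{query actions} for each $u\in U$. All these actions have both message alphabets equal to $\{0,1\}^\lambda$. An action takes $2N\lambda$ bits and a label takes at most $\lambda$ bits, so the length of a description is
\begin{align}\label{eq:length}
\ell\leq4tMN\lambda+tM\lambda\leq5tMN\lambda\leq\frac{MN^2}{32}.
\end{align}

Given $d$ and $\varphi:\Omega_0\to\{0,1\}$, let $K_u$ be the set of the lexicographically first $s$ pairs $(x,y)$ with $\varphi(x,y,u)=1$. If some slice has fewer than $s$ such pairs, put $\Phi(d,\varphi)=\emptyset$. Otherwise, let $\Lambda$ be the union of the images $a(K_u)$, taken over all reference actions $a$, where $u$ is the label of $a$. Define
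\begin{align*}
\Phi(d,\varphi)=\big\{(x,y,u)\in\Omega_1:\ a(x,y)\in\Lambda\text{ for some query action }a\text{ of slice }u\big\}.
\end{align*}
Note that $\Phi$ is one fixed map, which does not depend on any representation.

Now let $f$ be regular, with an $\eta$-representation satisfying~\eqref{eq:small}, and let $\varphi=f|_{\Omega_0}$. Since $L\leq2^\lambda$, we may regard $\m{W}_1$ and $\m{W}_2$ as subsets of $\{0,1\}^\lambda$. Draw a description at random, with all actions independent. For each reference action, choose a uniform label $u$ and then draw the action from the law of $A^u$. Draw each query action of slice $u$ from the law of $A^u$. By property (i), we always have $\Lambda\subseteq\m{G}$. By property (i) again, $f$ equals $1$ on all of $\Phi(d,\varphi)$.

It remains to show that this set is large. Let $\m{S}_j$ be the image contributed to $\Lambda$ by the $j$th reference action. The rows and the columns of each slice are distinct, so by (i) every action in the support of $A^u$ is injective. Therefore $|\m{S}_j|=s$, and
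\begin{align*}
\Pr(w\in\m{S}_j)=\frac1M\sum_{u\in U}\sum_{(x,y)\in K_u}P_{(x,y,u)}(w)=sQ(w),
\end{align*}
where $Q$ is an average of laws $P_{e'}$ with $f(e')=1$. Fix $e=(x,y,u)\in\Omega_1$ with $f(e)=1$. By (ii) and concavity, $\ov(P_e,Q)\geq\eta$. The query actions of slice $u$ map $(x,y)$ to $t$ independent samples from $P_e$, which are independent of the sets $\m{S}_j$. We apply Lemma~\ref{lem:birthday} with $t'=tM$. The first condition in~\eqref{eq:birthcond} holds by~\eqref{eq:t}. The second holds because
\begin{align*}
\frac{\eta^2tt's}{9}=\frac{\eta^2t^2MN^2}{72}\geq\frac{\eta^2MN^4}{72\cdot178^2\lambda^2}\geq\frac{\eta^2MN^4}{2^{22}\lambda^2}\geq L .
\end{align*}
Thus $e\in\Phi(d,\varphi)$ with probability at least $\tfrac12$. There are at least $MN^2/8$ such entries $e$, so some description satisfies $|\Phi(d,\varphi)|\geq MN^2/16$.

We have shown that $f$ is $(MN^2/16)$-certified. By Lemma~\ref{lem:count} and~\eqref{eq:length}, the fraction of such functions is at most $2^{-MN^2/32}\leq2^{-N}$. The total exceptional fraction is at most $(MN^2+1)2^{-N}\leq2^{\lambda-N}$.
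\end{proof}

\vspace{1mm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=2$, so that $M=1$ and $\lambda=4k$. An $\epsilon$-private protocol for $f$ is an $\eta$-representation with $\m{G}=g^{-1}(1)$ and $\eta=1-2\epsilon$, and its communication is $\log L$. By Proposition~\ref{prop:family}, outside a fraction $2^{4k-N}\leq2^{-N/2}$ of the functions, every such protocol has
\begin{align*}
\log L>4k-2\log(4k/\eta)-22,
\end{align*}
which is~\eqref{eq:main}.
\end{proof}

Observe that privacy was used only for the inputs with $f(x,y)=1$. Theorem~\ref{thm:main} therefore holds even if the referee is allowed to learn both inputs whenever the output is $0$.

\section{A Bound via Two Rectangles}\label{sec:two}

We now derive a bound whose hypotheses can be checked for specific functions. A \emph{zero rectangle} of $f$ is a product set on which $f$ vanishes. Every action maps a zero rectangle to a product set of transcripts, all of which decode to $0$. The inputs that a second action sends into this product set must again form a zero rectangle. Privacy forces that rectangle to be large unless the alphabets are large.

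\begin{proposition}\label{prop:rect}
Consider an $\epsilon$-private two-party protocol for $f$, with $\eta=1-2\epsilon>0$. Let $X_0,X_1$ be sets of $n$ rows, and let $Y_0,Y_1$ be sets of $n$ columns. Suppose that $X_0\times Y_0$ is a zero rectangle, that the rows of $f$ indexed by $X_0$ are pairwise distinct, and that the columns of $f$ indexed by $Y_0$ are pairwise distinct. Let $Z$ be the number of zeros of $f$ in $X_1\times Y_1$.
\begin{itemize}
\item[(a)] If every zero rectangle in $X_1\times Y_1$ has at most $r$ entries, then
\begin{align}\label{eq:recta}
|\m{W}_1||\m{W}_2|\geq\frac{\eta^2n^2Z}{r}.
\end{align}
\item[(b)] If every zero rectangle in $X_1\times Y_1$ has at most $\kappa$ rows or at most $\kappa$ columns, then
\begin{align}\label{eq:rectb}
|\m{W}_1|+|\m{W}_2|\geq\frac{\eta^2Z}{2\kappa}.
\end{align}
\end{itemize}
\end{proposition}

\begin{proof}
Let $A$ and $A'$ be independent copies of the random action, and define
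\begin{align*}
R=\{x\in X_1:A_1(x)\in A'_1(X_0)\},\qquad C=\{y\in Y_1:A_2(y)\in A'_2(Y_0)\}.
\end{align*}
An entry $e\in X_1\times Y_1$ lies in $R\times C$ exactly when $A(e)$ lies in $A'(X_0\times Y_0)=A'_1(X_0)\times A'_2(Y_0)$. The decoder outputs $0$ on this set, so $R\times C$ is a zero rectangle.

Let $Q$ be the average of $P_e$ over $e\in X_0\times Y_0$, let $Q_1,Q_2$ be its marginals, and let $\m{T}$ be its support. The maps $A'_1$ and $A'_2$ are injective on $X_0$ and $Y_0$, respectively. Hence
\begin{align}\label{eq:incl}
\Pr\big(w\in A'(X_0\times Y_0)\big)=n^2Q(w),\qquad
\Pr\big(w_1\in A'_1(X_0)\big)=nQ_1(w_1),\qquad
\Pr\big(w_2\in A'_2(Y_0)\big)=nQ_2(w_2).
\end{align}
For any positive function $\omega$ on $\m{T}$, we obtain
\begin{align}
\E\sum_{e\in R\times C}\omega(A(e))
&=n^2\sum_{\substack{e\in X_1\times Y_1\\ f(e)=0}}\ \sum_{w\in\m{T}}\omega(w)P_e(w)Q(w)\nonumber\\
&\geq\frac{\eta^2n^2Z}{\sum_{w\in\m{T}}1/\omega(w)},\label{eq:weighted}
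\end{align}
where~\eqref{eq:weighted} follows from Lemma~\ref{lem:cs}, since $\ov(P_e,Q)\geq\eta$ whenever $f(e)=0$.

For part (a), take $\omega\equiv1$. The left-hand side of~\eqref{eq:weighted} is at most $r$, and the denominator is at most $|\m{W}_1||\m{W}_2|$.

For part (b), take $\omega(w_1,w_2)=1/(Q_1(w_1)+Q_2(w_2))$. The denominator in~\eqref{eq:weighted} is then at most $|\m{W}_1|+|\m{W}_2|$. Since $|C|\leq\kappa$ or $|R|\leq\kappa$,
\begin{align*}
\sum_{e\in R\times C}\omega(A(e))\leq\kappa\sum_{x\in R}\frac{1}{Q_1(A_1(x))}+\kappa\sum_{y\in C}\frac{1}{Q_2(A_2(y))}.
\end{align*}
By~\eqref{eq:incl}, given $A$, a row $x\in X_1$ belongs to $R$ with probability $nQ_1(A_1(x))$. The first sum on the right therefore has expectation at most $n^2$, and so does the second. The left-hand side of~\eqref{eq:weighted} is thus at most $2\kappa n^2$, which gives~\eqref{eq:rectb}.
\end{proof}

\section{Examples}\label{sec:examples}

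The first two examples below use Proposition~\ref{prop:rect}. The last two use the method of Section~\ref{sec:many}.

\subsection{Gated Inner Product}

We prove Theorem~\ref{thm:explicit} for the function $f_k$ in~\eqref{eq:gip}. Write $V=\F_2^{k-1}$ and $n=2^{k-1}$.

\vspace{3pt}
\noindent\textit{\underline{Lower Bound}}

Take $X_0=Y_0=Y_1=\{0\}\times V$ and $X_1=\{1\}\times V$. Then $f_k$ vanishes on $X_0\times Y_0$. The rows $(0,x)$ are pairwise distinct, as can be seen on the columns $(1,y)$. Symmetrically, the columns $(0,y)$ are pairwise distinct.

On $X_1\times Y_1$ the function equals $\ip{x}{y}$, which has $Z=n(n+1)/2$ zeros. The two sides of a zero rectangle span orthogonal subspaces of $V$, whose dimensions add up to at most $k-1$. Such a rectangle therefore has at most $r=n$ entries. By~\eqref{eq:recta},
\begin{align*}
|\m{W}_1||\m{W}_2|\geq\frac{\eta^2n^2(n+1)}{2}>\eta^2\,2^{3k-4}.
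\end{align*}

\vspace{3pt}
\noindent\textit{\underline{Upper Bound}}

The protocol runs two copies of the standard masked inner product protocol, which share the second party's vector. The parties share independent uniform elements $\gamma,\pi_0,\pi_1\in\F_2$ and $r_0,r_1,v\in V$. On input $(\sigma,x)$, the first party sends
\begin{align*}
u_j=(\sigma+\gamma+j)x+r_j,\qquad p_j=\ip{u_j}{v}+\pi_j,\qquad j=0,1 .
\end{align*}
On input $(\tau,y)$, the second party sends
\begin{align*}
i=\tau+\gamma,\qquad w=y+v,\qquad q=\ip{r_i}{y}+\pi_i .
\end{align*}
The referee outputs
\begin{align}\label{eq:decode}
\ip{u_i}{w}+p_i+q=\ip{u_i+r_i}{y}=(\sigma+\tau)\ip{x}{y}.
\end{align}
For every fixed input, the map from $(\gamma,r_0,r_1,v,\pi_0,\pi_1)$ to $(i,u_0,u_1,w,p_0,p_1)$ is a bijection, as the coordinates can be recovered in the listed order. The second tuple is therefore uniform. By~\eqref{eq:decode}, the remaining bit $q$ is determined by this tuple and the output. Hence the protocol is perfect. Its messages have $2k$ and $k+1$ bits, which completes the proof of Theorem~\ref{thm:explicit}.

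\subsection{Two-Source Extractors}

Protocols are often measured by their longer message. Under this measure, the leading constant of Theorem~\ref{thm:main} is attained by an explicit function.

\begin{theorem}\label{thm:extractor}
There is a polynomial-time computable family of functions on $\{0,1\}^k\times\{0,1\}^k$ such that, for every fixed $\epsilon<\tfrac12$, every $\epsilon$-private protocol satisfies
\begin{align*}
\max\{c_1,c_2\}\geq2k-O(\log k).
\end{align*}
In particular, protocols with two messages of equal length send $4k-O(\log k)$ bits.
\end{theorem}

\begin{proof}
We use the following theorem of Li~\cite{li23}. There are a constant $D$ and, for all large $d$, a function $h:\{0,1\}^d\times\{0,1\}^d\to\{0,1\}$ computable in polynomial time, such that $h(X,Y)$ is within total variation distance $\tfrac14$ of a uniform bit whenever $X$ and $Y$ are independent and each has min-entropy at least $D\log d$.

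Let $d=k-1$ and $n=2^d$. The function $h$ has at least $n^2/4$ zeros, and each of its zero rectangles has at most $d^D$ rows or at most $d^D$ columns. Define
\begin{align*}
f\big((\sigma,x),(\tau,y)\big)=
\begin{cases}
0 & \sigma=\tau=0,\\
h(x,y) & \sigma=\tau=1,\\
\I(x=y) & \sigma\neq\tau .
\end{cases}
\end{align*}
Proposition~\ref{prop:rect} applies with $X_j=Y_j=\{j\}\times\{0,1\}^d$, since the two equality blocks make the required rows and columns distinct. By~\eqref{eq:rectb}, we get $|\m{W}_1|+|\m{W}_2|\geq\eta^2n^2/(8d^D)$.
\end{proof}

\subsection{Many Parties}\label{sec:multi}

For $m$ parties with $k$-bit inputs, Ball and Randolph~\cite{br22} proved a lower bound of $\Omega(m^2k/\log(mk))$ for an explicit function, extending the case $k=1$ treated in~\cite{bhilm20}. For $k=1$, Holmgren and Wu~\cite{hw26} obtained $\Omega(m^2)$ for a random function. They fix the messages of all but two parties and count the possible decoders of the remaining pair. We use the same reduction to a pair. With $k$-bit inputs, describing the decoder of the pair in full would give about $mk$ bits per pair. Proposition~\ref{prop:family} adds another $2k$.

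\begin{theorem}\label{thm:multi}
Let $m\geq2$ and $\lambda=(m+2)k$, and suppose that $2^k\geq1600\lambda$. For all but a fraction $2^{-N/2}$ of the Boolean functions of $m$ inputs in $\{0,1\}^k$, every perfect protocol satisfies
\begin{align}\label{eq:pair}
c_i+c_j\geq\lambda-2\log\lambda-22\qquad\text{for all }i\neq j .
\end{align}
Consequently, its communication is at least $\tfrac12m(m+2)k-O(m\log(mk))$.
\end{theorem}

\begin{proof}
Consider first the pair $\{1,2\}$. Write an input as $(x,y,u)$, where $u\in U$ collects the inputs of the other parties, and let $B_u$ be their messages on input $u$. Suppose that $f$ is not exceptional in Proposition~\ref{prop:family} with $\eta=1$. Then every slice contains a one. By perfect privacy, the law of $B_u$ is therefore the corresponding marginal of $S_1$, for every $u$. Fix a value $b$ to which this marginal gives positive probability.

Let $A^u$ have the law of $(A_1,A_2)$ conditioned on $B_u=b$, and let $\m{G}=\{(w_1,w_2):g(w_1,w_2,b)=1\}$. Property (i) follows from~\eqref{eq:correct}. If $f(x,y,u)=1$, then $A^u(x,y)$ has law $S_1(\cdot\mid b)$, which does not depend on $(x,y,u)$. This gives property (ii) with $\eta=1$. We have obtained a $1$-representation of size $2^{c_1+c_2}$, and~\eqref{eq:pair} follows for this pair.

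The same argument applies to every pair, and the total exceptional fraction is at most $m^22^{\lambda-N}\leq2^{2\lambda-N}\leq2^{-N/2}$. The last claim follows by averaging~\eqref{eq:pair} over all pairs.
\end{proof}

\subsection{Conditional Disclosure of Secrets}

In conditional disclosure of secrets (CDS)~\cite{gikm00}, the referee knows $x$ and $y$. The two parties hold a common secret bit, which must be revealed if $f(x,y)=1$ and hidden otherwise. Formally, a protocol consists of two random actions $A^0,A^1$ with the same alphabets, one for each value of the secret. If $f(x,y)=1$, the laws of $A^0(x,y)$ and $A^1(x,y)$ must have disjoint supports. The protocol is $\epsilon$-private if, whenever $f(x,y)=0$, both laws are within total variation distance $\epsilon$ of a common law. Linear lower bounds were proved in~\cite{aarv17,ahms20,av21}, and the best that we know of has leading term $k$. Combining the collision test of~\cite{gkw15} with Lemma~\ref{lem:count} doubles this term.

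\begin{theorem}\label{thm:cds}
Let $\epsilon,\eta,k$ be as in Theorem~\ref{thm:main}. For all but a fraction $2^{-N/2}$ of the functions $f:\{0,1\}^k\times\{0,1\}^k\to\{0,1\}$, every $\epsilon$-private CDS protocol satisfies
\begin{align*}
c_1+c_2\geq2k-2\log(k/\eta)-18 .
\end{align*}
\end{theorem}

\begin{proof}
Let $t=\lfloor N/(128k)\rfloor$. Since $N/(128k)\geq50/\eta^2$, we have $t\geq9/\eta^2$ and $t\geq N/(131k)$. A description $d$ lists actions $a^{0,1},\ldots,a^{0,t}$ and $a^{1,1},\ldots,a^{1,t}$, with both alphabets equal to $\{0,1\}^{2k}$. Its length is $8tNk\leq N^2/16$. Take $\Omega_0=\emptyset$ and $z=0$ in Lemma~\ref{lem:count}, and let
\begin{align*}
\Phi(d)=\{(x,y):a^{0,i}(x,y)=a^{1,j}(x,y)\text{ for some }i,j\}.
\end{align*}

By Hoeffding's inequality, all but a fraction $e^{-N^2/8}$ of the functions have at least $N^2/4$ zeros. Suppose that such an $f$ has an $\epsilon$-private protocol with
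\begin{align*}
L=|\m{W}_1||\m{W}_2|\leq\frac{\eta^2N^2}{2^{18}k^2}\leq\frac{\eta^2t^2}{9}.
\end{align*}
Regard its alphabets as subsets of $\{0,1\}^{2k}$. Draw the actions $a^{0,i}$ from the law of $A^0$ and the actions $a^{1,j}$ from the law of $A^1$, all independently. By correctness, $f$ vanishes on $\Phi(d)$. By Lemma~\ref{lem:birthday} with $s=1$ and $t'=t$, each zero of $f$ belongs to $\Phi(d)$ with probability at least $\tfrac12$. Hence $f$ is $(N^2/8)$-certified, and by Lemma~\ref{lem:count} the fraction of such functions is at most $2^{-N^2/16}$. Finally, $e^{-N^2/8}+2^{-N^2/16}\leq2^{-N/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{fkn94}
U.~Feige, J.~Kilian, and M.~Naor, ``A minimal model for secure computation,'' in \emph{Proc. STOC}, 1994, pp. 554--563.

\bibitem{ik97}
Y.~Ishai and E.~Kushilevitz, ``Private simultaneous messages protocols with applications,'' in \emph{Proc. ISTCS}, 1997.

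\bibitem{bpp26}
M.~Ball, V.~Podolskii, and M.~Prior, ``Quasipolynomial-size private simultaneous messages, improved PIR and LDC,'' arXiv:2612.15483, 2026.

\bibitem{bikk14}
A.~Beimel, Y.~Ishai, R.~Kumaresan, and E.~Kushilevitz, ``On the cryptographic complexity of the worst functions,'' in \emph{Proc. TCC}, 2014.

\bibitem{ahms20}
B.~Applebaum, T.~Holenstein, M.~Mishra, and O.~Shayevitz, ``The communication complexity of private simultaneous messages, revisited,'' \emph{J. Cryptology}, vol.~33, no.~3, pp. 917--953, 2020.

\bibitem{dpp16}
D.~Data, V.~M. Prabhakaran, and M.~M. Prabhakaran, ``Communication and randomness lower bounds for secure computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016.

\bibitem{sn23}
K.~Shinagawa and K.~Nuida, ``Explicit lower bounds for communication complexity of PSM for concrete functions,'' Cryptology ePrint Archive, Paper 2023/1743.

\bibitem{gkw15}
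R.~Gay, I.~Kerenidis, and H.~Wee, ``Communication complexity of conditional disclosure of secrets and attribute-based encryption,'' in \emph{Proc. CRYPTO}, 2015.

\bibitem{hw26}
J.~Holmgren and K.~Wu, ``Improved lower bounds for decomposable randomized encoding,'' arXiv:2609.18020, 2026.

\bibitem{hos16}
Y.~Han, O.~Ordentlich, and O.~Shayevitz, ``Mutual information bounds via adjacency events,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~11, 2016.

\bibitem{li23}
X.~Li, ``Two source extractors for asymptotically optimal entropy, and (many) more,'' in \emph{Proc. FOCS}, 2023.

\bibitem{br22}
M.~Ball and T.~Randolph, ``A note on the complexity of private simultaneous messages with many parties,'' in \emph{Proc. ITC}, 2022, pp. 7:1--7:12.

\bibitem{bhilm20}
M.~Ball, J.~Holmgren, Y.~Ishai, T.~Liu, and T.~Malkin, ``On the complexity of decomposable randomized encodings, or: How friendly can a garbling-friendly PRF be?'' in \emph{Proc. ITCS}, 2020.

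\bibitem{gikm00}
Y.~Gertner, Y.~Ishai, E.~Kushilevitz, and T.~Malkin, ``Protecting data privacy in private information retrieval schemes,'' \emph{J. Comput. Syst. Sci.}, vol.~60, no.~3, 2000.

\bibitem{aarv17}
B.~Applebaum, B.~Arkis, P.~Raykov, and P.~N. Vasudevan, ``Conditional disclosure of secrets: Amplification, closure, amortization, lower-bounds, and separations,'' in \emph{Proc. CRYPTO}, 2017.

\bibitem{av21}
B.~Applebaum and P.~N. Vasudevan, ``Placing conditional disclosure of secrets in the communication complexity universe,'' \emph{J. Cryptology}, vol.~34, 2021.

\end{thebibliography}

\end{document}
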